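\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Aut}{\operatorname{Aut}}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\title{Higher Twisted Torsion of Graph Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. We determine the stable characteristic classes of bundles of $G$-graphs that are free away from a base point and have trivialized homology. The classes that do not depend on the trivialization form a polynomial ring on the twisted higher torsion classes. No additivity, transfer or continuity axiom is assumed. We also prove that the twisted torsion classes are algebraically independent on the twisted $IA$-groups of free groups. The main step holds for every group $G$, finite or not: transvections act locally unipotently on the stable integral homology of these groups.
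\end{abstract}

\tableofcontents

\section{Introduction}

Higher torsion attaches cohomology classes to a smooth bundle whose fiberwise homology is trivialized. K.~Igusa characterized the untwisted classes by two axioms \cite{Ig08}. C.~Ohrt extended this to local systems with finite holonomy, using further axioms and assuming that the fiber is simple and that the base has finite fundamental group \cite{Oh1}. Both theorems were used to compare topological and analytic torsion \cite{PZZ}.

An axiomatic theorem describes the invariants that behave like torsion. It does not say whether there are other characteristic classes. Nor does it say whether torsion is non-zero on a given family of bundles. Both questions are already difficult when the fiber is a graph. Igusa constructed torsion classes on the group of outer automorphisms of a free group that act trivially on homology \cite{Ig02,IKW}, and asked for a proof that they are non-zero \cite[Problem 11]{Mo}. In this paper we answer both questions for graphs, with arbitrary finite holonomy.

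Let $G$ be a finite group and let $R_n$ be the free group on $G\times\{1,\dots,n\}$. Let $IA^G_n$ be the group of $G$-equivariant automorphisms of $R_n$ that act trivially on $H_1(R_n)=\Z[G]^n$. Its classifying space carries the universal bundle of $G$-graphs that are free away from a base point and have trivialized homology. The elementary group $E(\Z[G])$ changes the trivialization, and so it acts on the cohomology of $IA^G_\infty=\bigcup_n IA^G_n$. For each irreducible complex representation $\rho$ of $G$ there are twisted torsion classes $\tau_k(\rho)$ of degree $2k$.

\begin{Theorem}[Main Theorem]
For every finite group $G$,
$$H^*(IA^G_\infty;\R)^{E(\Z[G])}=\R[\tau_k(\rho)].$$
There is one polynomial generator for each $k\geq1$ and each pair $\{\rho,\bar\rho\}$ of irreducible representations, where $k$ must be even if $\rho\cong\bar\rho$.
\end{Theorem}

We prove a companion result for ordinary graph bundles with local systems. Take a surjection from a free group onto $G$, and add generators that map to $1$. Consider the automorphisms that preserve the surjection and act trivially on the homology of the associated cover. The twisted torsion classes are algebraically independent on this group, in a range of degrees that grows with the rank (Theorem \ref{independence}). The actions on the homology of such covers are the representations of Grunewald and Lubotzky \cite{GrL}.

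The obstacle is that very little is known about the homology of these kernels. The Borel classes of $E(\Z[G])$ die in the automorphism group, but a priori they could be killed by wild cohomology of the kernel rather than by torsion. We exclude this by showing that transvections act locally unipotently on the stable homology (Theorem \ref{unipotence}).

The closest earlier work concerns $G=1$. Morita, Sakasai and Suzuki described Igusa's classes as transgressions of Borel classes \cite{MSS}, and we use their description. Kupers and Randal-Williams computed the stable cohomology of Torelli groups under a finiteness hypothesis \cite{KRW}. For $IA_n$ the answer was conjectured by Habiro and Katada \cite{HK} and proved conditionally by Lindell \cite{Lin}. Our last section follows the pattern of these conditional arguments. A recent preprint of Gaifullin \cite{Gai}, which we quote from memory and do not use, removes the hypothesis for Torelli groups. The idea of proving that transvections act unipotently on homology is his. His result implies that Igusa's untwisted classes are non-zero, and we claim no novelty for $G=1$. His proof uses a complex of homologous curves. We know of no usable analogue of that complex for twisted homology classes. We instead construct commuting lifts of transvections, after adding new loops to the graph.

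Our results are statements about the limit $n\to\infty$. We obtain no explicit stable range, and we do not prove that the homology at a finite stage is finitely generated.

The groups and the torsion classes are defined in section 2, and the results are stated in section 3. Section 4 constructs points that move in a family of trees. These are used in section 5 to prove unipotence, and in section 6 to show that no rational classes exist before the homology is trivialized. Section 7 completes the proofs.

\section{Definitions}

\subsection{Preliminaries}

Let $\pi:P\to G$ be a surjection of groups with $P$ finitely generated, and put $A=\Z[G]$. The two main cases are $P=G$ and $P$ free. Set
$$W_n=P*\langle y_1,\dots,y_n\rangle$$
and extend $\pi$ by $\pi(y_i)=1$. Let $R_n$ be the kernel of $\pi:W_n\to G$ and let $N_n=R_n^{ab}$. Conjugation makes $N_n$ a left $A$-module, and by the Kurosh theorem
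$$N_n=N_0\oplus Ay_1\oplus\dots\oplus Ay_n=N_0\oplus A^n.$$
The group
$$\G_n=\{\alpha\in\Aut(W_n):\ \alpha|_P=\mathrm{id},\ \pi\alpha=\pi\}$$
acts $A$-linearly on $N_n$ and fixes $N_0$.

\begin{Definition}
The \emph{twisted $IA$-group} $\I_n$ is the kernel of the action of $\G_n$ on $N_n$. The group $\Gamma_n$ consists of the elements of $\G_n$ that act as $\mathrm{id}\oplus g$ with $g\in E_n(A)$.
\end{Definition}

We drop the index $n$ to denote the union over all $n$. Each elementary matrix is induced by an automorphism $y_i\mapsto y_iw$, where $w$ is a product of $P$-conjugates of $y_j^{\pm1}$. So we have an extension
\begin{equation}\label{extension}
1\to\I\xrightarrow{\ \iota\ }\Gamma\xrightarrow{\ p\ }E(A)\to1.
\end{equation}
If $P=G$ is finite, then $W_n=R_n\rtimes G$, $N_0=0$ and $\I_n=IA^G_n$.

A \emph{covector} is an $A$-linear map $\varphi:N_n\to A$ that vanishes on $N_0$. We extend it by zero on later generators. The coordinate covectors are denoted $y_i^*$. If $\varphi(v)=0$, we have the \emph{transvection}
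$$t_{\varphi,v}(x)=x+\varphi(x)v,\qquad\text{and}\qquad g\,t_{\varphi,v}\,g^{-1}=t_{\varphi\circ g^{-1},\,gv}.$$
The elementary matrices are the transvections $e_{ij}(a)=t_{y_i^*,\,ay_j}$.

The group $\G/\I$ acts on $H_*(\I)$ by conjugation. We will often use the following remark. An automorphism that fixes $W_n$, and maps each later generator into the group generated by $P$ and the later generators, commutes with $\I_n$. It therefore fixes the image of $H_*(\I_n)$.

\subsection{Borel Classes}

For the rest of this section $G$ is finite. Let $\mathbf G_n$ be the group of elements of reduced norm one in $GL_n(\Q[G])$. It is a simply connected semisimple $\Q$-group. Put $\Delta_n=\mathbf G_n(\Q)\cap GL_n(A)$. The subgroup $E_n(A)$ is Zariski dense in $\mathbf G_n$, and $\Delta/E(A)=SK_1(A)$ is finite by a theorem of Bass.

Let $\mathcal J$ be the set of pairs $\alpha=(k,\rho)$, where $k\geq1$ and $\rho$ runs through the irreducible complex representations of $G$, one from each conjugate pair. We require $k$ to be even if $\rho\cong\bar\rho$. Let $\beta_\alpha$ be the pull-back along $\rho$ of the Borel regulator class of degree $2k+1$.

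\begin{Theorem}[Borel \cite{Bo}; Li and Sun \cite{LS}]\label{borel}
\hfill
\begin{enumerate}
\item $H^*(\Delta;\R)$ is the exterior algebra on the classes $\beta_\alpha$, $\alpha\in\mathcal J$.
\item There are integers $r_n\to\infty$ such that $H^q(\Delta_n;V)=0$ for all $q<r_n$ and all non-trivial irreducible algebraic representations $V$ of $\mathbf G_n$.
\end{enumerate}
\end{Theorem}

The vanishing in (2) is Borel's. That the range can be taken independent of $V$ for congruence subgroups is due to Li and Sun.

Every element of $\Delta/E(A)$ is represented by a matrix that moves only generators of arbitrarily large index. Hence this finite group acts trivially on $H_*(E(A))$, and (1) holds for $E(A)$ as well.

\subsection{Twisted Torsion Classes}

Represent $\beta_\alpha$ by a normalized cocycle $b_\alpha$ on $E(A)$. We will see in Corollary \ref{borelvanish} that $p^*b_\alpha$ is a coboundary.

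\begin{Definition}\label{torsion}
Let $n\leq\infty$ and $\alpha=(k,\rho)$. Choose a real cochain $c$ on $\Gamma_n$ with $\delta c=p^*b_\alpha$. Its restriction to $\I_n$ is a cocycle, whose class
$$\tau_\alpha=\tau_k(\rho)\in H^{2k}(\I_n;\R)$$
is called a \emph{twisted torsion class}.
\end{Definition}

Two choices differ by a class restricted from $\Gamma_n$. For $P=G$ and $n=\infty$ there is no ambiguity, by Proposition \ref{acyclic}.

\begin{Remark}
For $P$ free this definition includes the geometric one. The universal graph bundle is fiber homotopy equivalent to a bundle of compact manifolds \cite{IKW}. The index theorem of Dwyer, Weiss and Williams \cite{DWW} provides a primitive for the Borel classes of its fiberwise homology with coefficients in $\rho$. The twisted smooth torsion \cite{BDW,Oh2} is the restriction of that primitive to the subgroup on which this homology is trivialized. As $H_0$ and $N_0$ are constant, it is one of the classes of Definition \ref{torsion}, up to sign and normalization. Its agreement with Igusa--Klein torsion is the subject of \cite{Oh3}. Our theorems hold for every choice of primitive.
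\end{Remark}

\section{Statement}

\begin{Theorem}[Main Theorem]\label{main}
Let $G$ be finite and $P=G$. Then $H^*(\I;\R)^{E(A)}$ is the polynomial ring on the classes $\tau_\alpha$, $\alpha\in\mathcal J$.
\end{Theorem}

For example, if $G=\Z/3$, there is exactly one invariant class of degree $2$ up to a scalar. It is the torsion with coefficients in a non-trivial character, which has no untwisted counterpart.

\begin{Theorem}\label{independence}
Let $G$ be finite and let $\pi:P\to G$ be any surjection with $P$ finitely generated. For each $D$ there is an $n_0$ with the following property. If $n\geq n_0$, then for any choice of twisted torsion classes on $\I_n$, their monomials of cohomological degree at most $D$ are linearly independent in $H^*(\I_n;\R)$.
\end{Theorem}

If $P$ is free, then $W_n$ is free, and $\I_n$ is contained in the group of all automorphisms that preserve $\pi$ and act trivially on $H_1(R_n)$. So the twisted smooth torsion classes are independent on that group too.

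An operator $t$ is \emph{locally unipotent} if every element is killed by some power of $t-1$.

\begin{Theorem}\label{unipotence}
Let $G$ be any group and let $\pi:P\to G$ be a surjection with $P$ finitely generated. Then every elementary matrix acts locally unipotently on $H_*(\I;\Z)$.
\end{Theorem}

\section{Families of Trees}

In this section and the next, $G$ is arbitrary.

\subsection{Trees and Covectors}

Let $\T_n$ be the space of minimal metric simplicial $W_n$-trees with trivial edge stabilizers and a base vertex $o$ with stabilizer $P$, in which all vertices outside the orbit of $o$ have trivial stabilizer. It is a union of open cones, obtained by varying edge lengths, whose faces are obtained by collapsing edges. We give it the weak topology. It is contractible, by \cite{GL} if $P\neq1$ and by \cite{HV} if $P=1$. An element $\gamma\in\G_n$ acts on $\T_n$ by precomposing the $W_n$-action with $\gamma^{-1}$.

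For an oriented edge $e$ of $T\in\T_n$ and $f\in W_n$ put
$$D_e(f)=\sum\pm\pi(g)\in A.$$
The sum runs over those $g$ for which $ge$ lies on the geodesic $[o,fo]$, with sign given by the orientation. This is a crossed homomorphism that vanishes on $P$. Its restriction to $R_n$ defines a covector $e^*$. The covector $e^*$ does not change if we blow up $T$ or act on $T$ by an element of $\I_n$.

\begin{Lemma}\label{span}
For each $T\in\T_n$, every covector on $N_n$ is an integral linear combination of covectors $e^*$ of edges of $T$.
\end{Lemma}

\begin{proof}
A covector $\varphi$ is the restriction of the crossed homomorphism $D:W_n\to A$ with $D|_P=0$ and $D(y_i)=\varphi(y_i)$. The affine action $f\cdot a=\pi(f)a+D(f)$ on $A$ restricts to an action of $P$ that fixes $0$. So there is an equivariant map $c$ from the vertices of $T$ to $A$ with $c(o)=0$. Let $a_e$ be the difference of $c$ along $e$. Then $a_{ge}=\pi(g)a_e$. Summing along $[o,fo]$ gives
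$$D(f)=\sum_eD_e(f)\,a_e,$$
where $e$ runs through representatives of the edge orbits. Finally $D_e(f)\pi(g)=D_{g^{-1}e}(f)$.
\end{proof}

\subsection{Moving Points}\label{moving}

Let $\mathcal K$ be a subgroup of $\G_n$. Every homology class of $\mathcal K$ is carried by a finite simplicial complex $B$ with a principal $\mathcal K$-cover $\tilde B\to B$. Since $\T_n$ is contractible, there is an equivariant continuous map $x\mapsto T(x)$ from $\tilde B$ to $\T_n$.

By compactness of $B$ we can choose open sets $V_1,\dots,V_m\subset\tilde B$, trees $T_1,\dots,T_m$, and continuous functions $\lambda_j:V_j\to[0,1]$ with compact support, such that:
\begin{itemize}
\item each $V_j$ is disjoint from its other translates;
\item for $x\in V_j$, the tree $T(x)$ collapses onto $T_j$, up to edge lengths;
\item the images of the sets $\{\lambda_j=1\}$ cover $B$.
\end{itemize}
Extend $\lambda_j$ to a $\mathcal K$-invariant function that vanishes off the translates of $V_j$. We call $j$ \emph{active at $x$} if $\lambda_j(x)=1$. This is a closed condition, and at each $x$ some index is active.

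Now fix $j$, an oriented edge $e$ of $T_j$, and a number $s\in(0,\frac12)$. For $x\in V_j$ the edge $e$ is also an edge of $T(x)$. Let $q'(x)$ be the point at the fraction $s$ of its length, and let $q(x)$ be the point at the fraction $\lambda_j(x)$ of the geodesic $[o,q'(x)]$. Extend $q$ equivariantly, and put $q(x)=o$ off the translates of $V_j$. We call $q$ the \emph{moving point} of $(j,e,s)$. It depends continuously on $x$, and it lies in the interior of an oriented edge wherever $j$ is active.

We will use several moving points at once, always with different numbers $s$. Then the moving points whose indices are active at $x$ have distinct images in the graph $T(x)/W_n$.

\section{Unipotence of Transvections}

\subsection{Commuting Lifts}

A central element acts trivially on the homology of a group. The next lemma is a version of this fact for elements that commute only locally.

\begin{Lemma}\label{lifts}
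Let $1\to L\to H\to U\to1$ be an extension with $U$ abelian, and let $\mathcal K\leq L$. Let $\tilde B\to B$ be a principal $\mathcal K$-cover of a finite simplicial complex. Suppose that each vertex $x$ of $\tilde B$ is given an element $\theta(x)\in H$, such that
\begin{enumerate}
\item $\theta(\gamma x)=\gamma\theta(x)\gamma^{-1}$ for $\gamma\in\mathcal K$, and
\item the elements at adjacent vertices commute.
\end{enumerate}
Number the vertices of $B$ by $1,\dots,l$, and let $t_i\in U$ be the common image of the $\theta(x)$ with $x$ over the $i$-th vertex. Then $\prod_{i=1}^l(t_i-1)$ kills the image of $H_*(B)\to H_*(L)$.
\end{Lemma}

\begin{proof}
Let $Z$ be the following simplicial complex. Its vertices are the pairs $(i,\theta)$ with $\theta\in H$ a lift of $t_i$. A set of vertices spans a simplex if the numbers $i$ are distinct and the elements $\theta$ commute pairwise. The group $H$ acts on $Z$ by conjugation. The hypotheses give a $\mathcal K$-equivariant simplicial map $\tilde B\to Z$. Hence $H_*(B)\to H_*(L)$ factors through the $\Z[U]$-linear map
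$$H^H_*(Z;\Z[U])=H^L_*(Z)\longrightarrow H_*(L),$$
where the equality is Shapiro's lemma.

Let $Z_i$ be the full subcomplex on the vertices with number at most $i$. Then
$$H^H_*(Z_i,Z_{i-1};\Z[U])=\bigoplus_\theta H^{C(\theta)}_*(\operatorname{Cone}(\Lambda_\theta),\Lambda_\theta;\Z[U]).$$
Here $\theta$ runs through the conjugacy classes of lifts of $t_i$, $C(\theta)$ is the centralizer, and $\Lambda_\theta$ is the link of $(i,\theta)$ in $Z_i$. The element $\theta$ is central in $C(\theta)$, fixes $\Lambda_\theta$ pointwise, and acts on the coefficients by $t_i$. An element of a group acts trivially on equivariant homology, so $t_i-1$ kills this summand. The long exact sequences now show that $\prod_i(t_i-1)$ kills $H^H_*(Z;\Z[U])$.
\end{proof}

For the rest of this section fix a class $z\in H_*(\I;\Z)$. Choose $n$ such that $z$ comes from $\I_n$, and choose $\tilde B\to B$ carrying it, with $\mathcal K=\I_n$. We write $u_j=y_{n+j}$ for the new generators. In each application of Lemma \ref{lifts}, $U$ will be an abelian group of transvections, $H$ its preimage in $\Gamma$, and $L=\I$.

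\subsection{Pushing New Generators}

\begin{Proposition}\label{push}
For $v\in Ay_1\oplus\dots\oplus Ay_n$ there is an $l$ such that
$$\prod_{i=1}^l(t_{u_i^*,v}-1)\,z=0.$$
\end{Proposition}

\begin{proof}
Choose $w\in R_n$ representing $v$, and a lift $x_i\in\tilde B$ of the $i$-th vertex of $B$. For $\gamma\in\I_n$ let $\theta(\gamma x_i)$ be the automorphism $u_i\mapsto u_i\gamma(w)$ that fixes $P$ and all other generators. This assignment is equivariant. Since $\gamma(w)$ also represents $v$, the automorphism lifts $t_{u_i^*,v}$. Automorphisms belonging to different $i$ commute, so Lemma \ref{lifts} applies.
\end{proof}

\subsection{Twisting Along New Generators}

The dual statement is harder, because the obvious lifts do not commute. We move the new loops to the edges at which we twist.

\begin{Proposition}\label{twist}
For each covector $\varphi$ on $N_n$ there is an $r$ such that
$$(t_{\varphi,u_j}-1)^r\,z=0\qquad\text{for all }j.$$
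\end{Proposition}

\begin{proof}
Take $T(x)$, $V_j$, $T_j$ and $\lambda_j$, for $1\leq j\leq m$, as in section \ref{moving}. Choose an oriented edge $e_j$ of each $T_j$, and let $q_j$ be a moving point for $(j,e_j)$.

\smallskip
\emph{Step 1: the lifts.} Let $X^+(x)$ be obtained from the graph of groups $T(x)/W_n$ by making the image $\bar q_i$ of each $q_i(x)$ a vertex and attaching a loop $\bar u_i$ there. Its fundamental group is identified with $W_{n+m}$ by
$$u_i=[o,q_i]\cdot\bar u_i\cdot[q_i,o].$$
Suppose that $j$ is active at $x$, and let $h_j$ be the edge of $X^+(x)$ that leaves $\bar q_j$ in the positive direction of $e_j$. Replacing $h_j$ by $\bar u_jh_j$ is an automorphism of the fundamental groupoid. Let $\theta_j(x)$ be the induced automorphism of $W_{n+m}$.

Here is a formula for it. For a path $c$ in $T(x)$, let $w_j(c)$ be the ordered product with one factor $(fu_jf^{-1})^{\pm1}$ for each time that $c$ traverses the lift of $h_j$ starting at $fq_j$. The sign records the direction. Then
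\begin{equation}\label{theta}
\begin{aligned}
\theta_j(x)(f)&=w_j([o,fo])\,f&&\text{for }f\in W_n,\\
\theta_j(x)(u_i)&=w_j([o,q_i])\,u_i\,w_j([o,q_i])^{-1}.
\end{aligned}
\end{equation}
It follows that $\theta_j(\gamma x)=\gamma\theta_j(x)\gamma^{-1}$ for $\gamma\in\I_n$. It also follows that $\theta_j(x)$ fixes $P$ and preserves $\pi$. The words $w_j(c)$ lie in $R_{n+m}$, so $\theta_j(x)$ fixes the class of each $u_i$ in $N_{n+m}$. It sends the class of $f\in R_n$ to $f+e_j^*(f)u_j$. Thus $\theta_j(x)$ lifts $t_{e_j^*,u_j}$.

\smallskip
\emph{Step 2: nearby lifts commute.} Fix $x_0\in\tilde B$. Let $x$ be close to $x_0$, and let $j$ be active at $x$. Then $j$ is active at $x_0$, and $T(x)$ collapses onto $T(x_0)$. We compare the words in \eqref{theta} at $x$ and at $x_0$.

The words $w_j([o,fo])$ are the same at both points. The word $w_j([o,q_i])$ is also the same, unless $i\neq j$ and $q_i(x_0)=fq_j(x_0)$ for some $f$. In that case $q_i(x)$ may lie just ahead of $fq_j(x)$, and then the word acquires one more factor $fu_jf^{-1}$ at its end.

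So $\theta_j(x)$ is induced by an automorphism of the fundamental groupoid of the single graph $X^+(x_0)$, of the form
$$h_j\mapsto\bar u_jh_j,\qquad\bar u_i\mapsto\bar u_j\bar u_i\bar u_j^{-1}\quad\text{for some of the $i\neq j$ with $\bar q_i=\bar q_j$}.$$
The indices that are active at $x_0$ have distinct points $\bar q_j$. Hence every automorphism of this form fixes the loops of all active indices. On the other edges it multiplies, at each end, by a power of the unique active loop at that end, if there is one. Any two such automorphisms commute. So $x_0$ has a neighborhood in which all the $\theta_j(x)$ that are defined commute pairwise.

Subdivide $B$ until each simplex of $\tilde B$ lies in such a neighborhood. At each vertex $x$ choose an active index $j$, depending only on the image of $x$ in $B$, and put $\theta(x)=\theta_j(x)$. Lemma \ref{lifts} gives an $r$ such that
\begin{equation}\label{edges}
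\prod_{j=1}^m(t_{e_j^*,u_j}-1)^r\,z=0.
\end{equation}

\smallskip
\emph{Step 3: from edges to $\varphi$.} The transvections from the span of the old covectors to the span of the $u_j$ commute. We use the following fact about commutative rings. If $t$ lies in the group generated by units $t_1,\dots,t_s$, then $(t-1)^{sr}$ lies in the ideal generated by the elements $(t_i-1)^r$.

By Lemma \ref{span}, $\varphi$ is an integral combination of the covectors of a finite set $S_j$ of edges of $T_j$. The number $m$ does not depend on the choice of edges. So for large $r$ equation \eqref{edges} holds for all choices $e_j\in S_j$. By the fact just stated, there is an $r'$ with
$$\prod_{j=1}^m(t_{\varphi,u_j}-1)^{r'}\,z=0.$$

Put $u=u_{m+1}$. The class $z$ is fixed by $\Aut\langle u_1,u_2,\dots\rangle$. So the last equation remains true if any subset of the $u_j$ is replaced by the vectors $u_j+u$. Since $t_{\varphi,u}=t_{\varphi,u_j+u}\,t_{\varphi,u_j}^{-1}$, the same fact gives $(t_{\varphi,u}-1)^{2r'm}z=0$. Permuting the new generators finishes the proof.
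\end{proof}

\subsection{Proof of Theorem \ref{unipotence}}

Let $t=t_{\varphi,v}$ be an elementary matrix. Enlarging $n$, we may assume that $t\in E_n(A)$. Put
$$a_j=t_{\varphi,u_j},\qquad b_j=t_{u_j^*,v}.$$
The $a_j$ commute with each other, the $b_j$ commute with each other, and $t$ commutes with all of them. Moreover $b_i$ commutes with $a_j$ for $i\neq j$, while
$$b_ja_jb_j^{-1}=t_{\varphi,u_j+v}=a_jt.$$

Proposition \ref{push} gives
$$z=\sum_{\emptyset\neq S\subset\{1,\dots,l\}}\pm\,b_Sz,\qquad b_S=\prod_{j\in S}b_j.$$
Proposition \ref{twist} gives $(a_j-1)^rz=0$ for all $j$. For $j\in S$ we get
$$(a_jt-1)^r\,b_Sz=b_S\,(a_j-1)^rz=0.$$
Therefore $\prod_{j=1}^l(a_jt-1)^r$ kills $z$.

Consider the commutative ring $\Z[a_1^{\pm1},\dots,a_l^{\pm1},t^{\pm1}]/\operatorname{Ann}(z)$. In it the elements $a_j-1$ and $\prod_j(a_jt-1)$ are nilpotent. Modulo the $a_j-1$, the product equals $(t-1)^l$. So $t-1$ is nilpotent in this ring, and a power of it kills $z$. \qed

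\section{Triviality Without a Trivialization}

From now on $G$ is finite. We use Galatius' theorem \cite{Gal}: for each $k>0$, the group $H_k(\Aut(F_n);\Q)$ vanishes for large $n$, where $F_n$ is free of rank $n$.

\begin{Proposition}\label{acyclic}
If $P=G$, then $\G$ and $\Gamma$ are rationally acyclic.
\end{Proposition}

\begin{proof}
For $T\in\T_n$, the quotient $T/R_n$ is a finite metric $G$-graph on which $G$ acts freely away from the base point. An isomorphism between two such graphs lifts to an element of $\G_n$ that carries one tree to the other. So $\T_n/\G_n$ is the space of isomorphism classes of these $G$-graphs, and stabilizers are finite.

Let $\Y_n\subset\T_n$ be the set of trees for which $T/W_n$ becomes a forest when the base point is removed. Let $\Y^1_n$ be the same space for the trivial group. A $G$-cover of a forest is trivial. So for $T\in\Y_n$ the $G$-graph $T/R_n$ is a wedge of $|G|$ copies of $T/W_n$. The inclusion $\Aut(F_n)\to\G_n$ therefore induces a homeomorphism
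$$\Y^1_n/\Aut(F_n)\cong\Y_n/\G_n.$$
As the stabilizers are finite, we obtain
\begin{equation}\label{forest}
H^{\Aut(F_n)}_*(\Y^1_n;\Q)\cong H_*^{\G_n}(\Y_n;\Q).
\end{equation}

Now let $z\in H_k(\G_n;\Q)$ with $k>0$, and apply section \ref{moving} with $\mathcal K=\G_n$. For each $j$ and each orbit of edges of $T_j$ take one moving point. Call these points $q_1,\dots,q_l$, and let $j(i)$ be the index belonging to $q_i$.

For each $i$, attach to $T(x)/R_n$ a free $G$-orbit of edges of length $1-\lambda_{j(i)}(x)$, running from the base point to the orbit of the image of $q_i(x)$. Let $y_{n+i}$ be the loop that follows the new edge to the image of $q_i(x)$ and returns along $[q_i(x),o]$. The edges of length zero end at distinct points other than the base point. They form a tree, which we collapse. Passing to universal covers gives a continuous map
$$T':\tilde B\to\T_{n+l},$$
which is equivariant for the standard inclusion $\G_n\to\G_{n+l}$.

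At each $x$ some index $j$ is active. Then one interior point of every edge of $T_j/W_n$ has been identified with the base point. The graph $T(x)/W_n$ collapses onto $T_j/W_n$ along a forest, so removing these points leaves a forest. Every new edge starts at the base point. Hence $T'(x)\in\Y_{n+l}$.

The image of $z$ in $H_k(\G_{n+l};\Q)$ thus comes from $H_k^{\G_{n+l}}(\Y_{n+l};\Q)$. By \eqref{forest} it comes from $H_k(\Aut(F_{n+l});\Q)$. By Galatius' theorem it vanishes in the limit. So $\G$ is rationally acyclic.

The quotient $\G/\Gamma$ is a subgroup of $K_1(A)$. It is a torsion group, because $H_1(\G;\Q)=0$. Each of its elements is represented by an automorphism that involves only $P$ and generators of arbitrarily large index. So it acts trivially on $H_*(\Gamma;\Q)$, and $H_*(\Gamma;\Q)=H_*(\G;\Q)$.
\end{proof}

\begin{Corollary}\label{borelvanish}
For every $P$, the map $p^*:H^*(E(A);\Q)\to H^*(\Gamma;\Q)$ is zero in positive degrees. The same holds with real coefficients.
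\end{Corollary}

\begin{proof}
An automorphism that fixes $P$ descends to $G*\langle y_1,\dots,y_n\rangle$. So $p$ factors through the group $\Gamma$ for the case $P=G$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Algebraicity}

Fix $q$ and put $M=H_q(\I;\Q)$.

\begin{Lemma}\label{algebraic}
For $n\geq5$, the action of $E_n(A)$ on $M$ extends to a direct sum of finite-dimensional algebraic representations of $\mathbf G_n$. These extensions are compatible as $n$ varies.
\end{Lemma}

\begin{proof}
By Theorem \ref{unipotence}, the operators $x_{ij}(a)=\log e_{ij}(a)$ are defined and locally nilpotent. They are additive in $a$, so we can extend them $\Q$-linearly to $a\in\Q[G]$.

The commutator relations between elementary matrices give the defining relations of the Steinberg Lie algebra $\mathfrak{st}_n(\Q[G])$. Indeed, commuting matrices have commuting logarithms. For distinct $i,j,k$, conjugation by $e_{ij}(a)^s$ changes $x_{jk}(b)$ by $s$ times a fixed operator $x_{ik}(c)$. Comparing the terms linear in $s$ gives the remaining relation.

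By \cite{KL}, the map from $\mathfrak{st}_n(\Q[G])$ to the Lie algebra $\mathfrak g_n$ of $\mathbf G_n$ is surjective with kernel $HC_1(\Q[G])$. This kernel is zero, since $\Q[G]$ is semisimple. So $\mathfrak g_n$ acts on $M$.

The $E_n(A)$-conjugates of the $x_{ij}(a)$ span an ideal of $\mathfrak g_n$ that contains the generators. Hence $\mathfrak g_n$ has a basis of elements that act locally nilpotently. By the Poincar\'e--Birkhoff--Witt theorem, every vector of $M$ lies in a finite-dimensional submodule. Since $\mathbf G_n$ is semisimple and simply connected, $M$ is a direct sum of algebraic representations. The two actions of $E_n(A)$ agree on elementary matrices. Compatibility is clear from the construction.
\end{proof}

\begin{Lemma}\label{coinvariants}
The projection to the coinvariants induces an isomorphism
$$H_*(E(A);M)\cong H_*(E(A);\Q)\otimes M_{E(A)}.$$
\end{Lemma}

\begin{proof}
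Let $M'$ be the kernel of $M\to M_{E(A)}$. We must show that $H_*(E(A);M')=0$. Let $M'_n$ be the sum of the non-trivial irreducible $\mathbf G_n$-submodules of $M$. By Zariski density it is spanned by the vectors $gx-x$ with $g\in E_n(A)$ and $x\in M$. So $M'$ is the increasing union of the $M'_n$. Theorem \ref{borel}(2) gives
$$H_*(\Delta;M')=\operatorname{colim}_nH_*(\Delta_n;M'_n)=0.$$

It remains to see that the finite group $\Delta/E(A)$ acts trivially on $H_*(E(A);M')$. A given class is represented by a cycle of some $E_n(A)$ whose coefficients come from $H_q(\I_n;\Q)$. An element of $\Delta/E(A)$ is represented by a matrix $g$ that involves only generators of index greater than $n$. This matrix commutes with $E_n(A)$. Elementary matrices in those generators fix the coefficients of the cycle, by the remark at the end of section 2.1. By Zariski density, so does $g$.
\end{proof}

\subsection{The Comparison}

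By Theorem \ref{borel}(1) there is a rational homology equivalence
$$BE(A)\to Y,$$
where $Y$ is a product of rational Eilenberg--MacLane spaces, with one factor $K(\Q,2k+1)$ for each $(k,\rho)\in\mathcal J$. We choose it so that the fundamental classes pull back to a rational basis of the primitive classes. These have the same real span as the $\beta_\alpha$.

By Corollary \ref{borelvanish}, the composite $B\Gamma\to Y$ is null-homotopic. A choice of primitives gives a null-homotopy, which identifies the homotopy fiber with $B\Gamma\times\Omega Y$. The extension \eqref{extension} then yields a map
$$\Phi:B\I\to B\Gamma\times\Omega Y.$$
Its first component is $B\iota$. The ring $H^*(\Omega Y;\R)$ is polynomial on the loop suspensions of the $\beta_\alpha$, and $\Phi$ pulls these back to twisted torsion classes $\tau_\alpha$.

\begin{Proposition}\label{comparison}
For every $P$, the map $\Phi$ induces an isomorphism
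$$H_*(\I;\Q)_{E(A)}\cong H_*(\Gamma;\Q)\otimes H_*(\Omega Y;\Q).$$
\end{Proposition}

\begin{proof}
The map $\Phi$ is the map of fibers from the fibration $B\Gamma\to BE(A)$ to the fibration $B\Gamma\to Y$. By Lemma \ref{coinvariants}, and because $Y$ is simply connected, the map of Serre spectral sequences on the second page is the tensor product
$$H_*(E(A);\Q)\otimes H_*(\I;\Q)_{E(A)}\longrightarrow H_*(Y;\Q)\otimes H_*(B\Gamma\times\Omega Y;\Q)$$
of the maps on the two edges. It is an isomorphism on the base and on the abutment. By Zeeman's comparison theorem \cite{Ze} it is an isomorphism on the fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $H^*(\I;\R)^{E(A)}$ is the real dual of $H_*(\I;\Q)_{E(A)}$. For $P=G$ the group $\Gamma$ is rationally acyclic by Proposition \ref{acyclic}. So Proposition \ref{comparison} identifies this space, as a ring, with $H^*(\Omega Y;\R)=\R[\tau_\alpha]$.
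\end{proof}

\begin{proof}[Proof of Theorem \ref{independence}]
Write $\tau^I$ for the monomial with multi-index $I$. By Proposition \ref{comparison}, for each monomial of degree at most $D$ there is a class $z_I\in H_*(\I;\R)$ of that degree such that
$$\iota_*(z_I\cap\tau^J)=\delta_{IJ}\,[\mathrm{pt}]\in H_*(\Gamma;\R)\qquad\text{for all }J.$$
Only finitely many classes and equations are involved. So there is an $n_0$ such that the $z_I$ come from $\I_{n_0}$ and the equations hold in $H_*(\Gamma_{n_0};\R)$.

Let $n\geq n_0$. Any twisted torsion classes on $\I_n$ have the form $\tau'_\alpha=\tau_\alpha+\iota^*\gamma_\alpha$, with $\gamma_\alpha\in H^*(\Gamma_n;\R)$ of positive degree. Expand $(\tau')^J$ and evaluate on $z_I$. By the equations above, every term that contains a factor $\gamma_\alpha$ gives zero. Hence
$$\langle(\tau')^J,z_I\rangle=\delta_{IJ},$$
and the monomials are linearly independent.
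\end{proof}

\end{document}
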